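\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[left=1.5in, right=1.5in, top=1.2in, bottom=1.3in]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\red}{\mathrm{red}}

\begin{document}
\title{Covering 2-colored complete digraphs can require exponentially many monochromatic $d$-dominating digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(d)$ be the least number of monochromatic $d$-dominating subgraphs that always suffices to cover the vertices of a 2-edge-colored complete digraph with loops. DeBiasio and Gy\'arf\'as proved that $2d\leq f(d)\leq (2+o(1))d^d$. We show that $f(d)$ grows at least exponentially: $f(d)\geq \varphi^{(1-o(1))d}$, where $\varphi=1.618\ldots$ is the golden ratio. This determines $\log f(d)$ up to a factor $O(\log d)$. We also bound $f(d)$ from below in terms of a classical Ramsey number, show that the bound $2d$ is not tight for any $d\geq 3$, and reduce the upper bound to $(4+o(1))d^{d-1}$.
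\end{abstract}

\section{Introduction}

A \emph{digraph} consists of a finite or infinite vertex set $V$ and an edge set $E\subseteq V\times V$. It is \emph{complete} when $E=V\times V$, so a complete digraph has a loop at each vertex. We write $N^+(v)$ for the set of out-neighbors of $v$, and $[k]$ for $\{1,\dots,k\}$. A digraph with at least one vertex is \emph{$d$-dominating} if each set $S$ of vertices with $1\leq |S|\leq d$ has a common out-neighbor. This out-neighbor may belong to $S$, provided it carries a loop.

In a \emph{2-colored} digraph every edge, including every loop, is red or blue. A family of subgraphs \emph{covers} a digraph if each vertex lies in one of them. Let $f(d)$ be the least integer such that every 2-colored complete digraph is covered by at most $f(d)$ monochromatic $d$-dominating subgraphs.

Corsten, DeBiasio and McKenney \cite[Problem 6.6]{CDM} asked whether $f(2)\leq 4$ or, failing that, whether $f(2)$ is finite. DeBiasio and Gy\'arf\'as established finiteness for every $d$, with the following bounds.

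\begin{theorem}[DeBiasio and Gy\'arf\'as \cite{DG}]\label{old}
We have $4\leq f(2)\leq 8$, and $2d\leq f(d)\leq 2\sum_{i=1}^d d^i$ for all $d\geq 3$.
\end{theorem}

We know of no later improvement of either bound. They leave open whether $f$ is linear, polynomial or larger. Our main result is that it is at least exponential.

\begin{theorem}\label{main}
Let $\varphi=(1+\sqrt5)/2$. Then $f(d)\geq \varphi^{(1-o(1))d}$ as $d\to\infty$.
\end{theorem}

The proof converts an undirected graph into a finite 2-colored complete digraph. Theorem \ref{main} comes from applying this to a random graph. Applying it to a Ramsey graph gives a bound with a shorter proof, which is also useful for small $d$. Let $R(s,t)$ be the least $N$ such that every graph on $N$ vertices has an independent set of size $s$ or a clique of size $t$.

\begin{theorem}\label{ramsey}
For all $d\geq 4$ we have $f(d)\geq 2\big(R(\lfloor d/2\rfloor+1,\,d-1)-1\big)$.
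\end{theorem}

For instance, the values $R(3,3)=6$, $R(3,4)=9$ and $R(4,5)=25$ (see \cite{Rad}) give $f(4)\geq 10$, $f(5)\geq 16$ and $f(6)\geq 48$. Together with a separate example for $d=3$ (see Section \ref{para}), Theorem \ref{ramsey} shows that the lower bound in Theorem \ref{old} can be tight only when $d=2$.

\begin{corollary}\label{small}
For all $d\geq 3$ we have $f(d)\geq 2d+2$.
\end{corollary}

In the other direction, a refinement of the argument in \cite{DG} saves a factor of about $d/2$.

\begin{theorem}\label{upper}
For all $d\geq 2$ we have $f(d)\leq 2d^{d-1}+2\sum_{i=1}^{d-1}d^i$.
\end{theorem}

Altogether,
\[
\varphi^{(1-o(1))d}\leq f(d)\leq (4+o(1))\,d^{d-1}.
\]
We have not been able to decide whether $f(d)\leq C^d$ for an absolute constant $C$, and we do not improve the bounds on $f(2)$.

\subsection{Motivation and related work}

The function $f$ arose from an infinite version of the Burr--Erd\H{o}s conjecture posed in \cite{CDM}. For a certain class of 2-colorings of $K_{\mathbb N}$, it is shown in \cite{DG} that every countably infinite $d$-degenerate graph with no finite dominating set has a monochromatic copy of upper density at least $1/f(d+1)$. By Theorem \ref{main}, this guarantee is exponentially small in $d$, however well $f$ is estimated.

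Our construction uses a finite digraph in which all small sets have a common in-neighbor, but which looks acyclic locally. Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW} used additive number theory to construct finite digraphs with the first property and no short directed cycles. We need to exclude cycles of every length inside the union of a few out-neighborhoods, and Lemma \ref{aux} does this directly. Its method, in which a vertex records labels only up to a bounded depth, is in the spirit of finite model constructions in database theory, such as that of Gogacz and Marcinkowski \cite{GM}.

\section{Coloring digraphs, proof of Theorem \ref{ramsey}}

It will be enough to find colorings in which blue is useless. The next lemma joins two such colorings in the same way as the two halves of \cite[Example 1.3]{DG}, which in turn comes from \cite[Proposition 6.3]{CDM}.

\begin{lemma}\label{double}
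Let $K$ be a 2-colored complete digraph with no blue $d$-dominating subgraph. If at least $m$ red $d$-dominating subgraphs are needed to cover $K$, then $f(d)\geq 2m$.
\end{lemma}

\begin{proof}
Let $K'$ be a disjoint copy of $K$ with the colors exchanged. Color the edges from $K$ to $K'$ red and the edges from $K'$ to $K$ blue. No red edge leaves $V(K')$. So if a red $d$-dominating subgraph met $V(K')$, its restriction to $V(K')$ would also be $d$-dominating, which is impossible. Thus every red $d$-dominating subgraph lies in $K$, and by symmetry every blue one lies in $K'$. A cover therefore has at least $m$ members of each color.
\end{proof}

For a set $Z$ of vertices of a digraph, let $N^{++}(Z)$ be the set of vertices that can be reached from $Z$ by a directed walk of length 1 or 2. We write $N^{++}(z)$ for $N^{++}(\{z\})$.

\begin{lemma}\label{aux}
For every positive integer $n$ there is a finite digraph $D$ with the following properties.
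\begin{enumerate}[label=\textup{(\alph*)}]
\item Every set of at most $n^2$ vertices has a common in-neighbor.
\item If $Z\subseteq V(D)$, $|Z|\leq n$ and $\emptyset\neq W\subseteq N^{++}(Z)$, then there is $w\in W$ with $N^{++}(w)\cap W=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=n^2$, $c=2nt^2$, $k=2c$ and $m=1+\sum_{i=1}^k t^i$. The vertices of $D$ are the sequences $x=(A_0(x),\dots,A_k(x))$ of subsets of $[m]$ such that $|A_0(x)|=1$ and
\[
|A_i(x)|\leq t^i \quad\text{and}\quad A_0(x)\cap A_i(x)=\emptyset \qquad\text{for all } i\in[k].
\]
Call the element of $A_0(x)$ the \emph{label} of $x$. Let $(x,y)$ be an edge if and only if $A_{i-1}(y)\subseteq A_i(x)$ for all $i\in[k]$.

For (a), let $S$ be a set of at most $t$ vertices, and put $A_i=\bigcup_{y\in S}A_{i-1}(y)$ for $i\in[k]$. Then $|A_i|\leq t^i$, so some $a\in[m]$ lies in none of these sets. The vertex $(\{a\},A_1,\dots,A_k)$ sends an edge to every vertex of $S$.

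For (b), observe that if there is a walk of length $j\in[k]$ from $x$ to $y$, then the label of $y$ belongs to $A_j(x)$. In particular $x$ and $y$ have different labels. It also follows that at most $n(t+t^2)\leq c$ labels occur on $W$. If no vertex $w$ as in (b) existed, we could choose $w_0,\dots,w_c\in W$ with $w_i\in N^{++}(w_{i-1})$ for all $i\in[c]$. For $i<j$ there would be a walk from $w_i$ to $w_j$ of length between $1$ and $2c=k$. This would give $c+1$ different labels on $W$, a contradiction.
\end{proof}

We now describe the coloring used for both Theorem \ref{main} and Theorem \ref{ramsey}.

\begin{example}\label{KG}
Let $G$ be a simple graph on $n$ vertices, let $D$ be given by Lemma \ref{aux} for this $n$, and fix any linear order on $V(D)$. Let $K(G)$ be the complete digraph on $V(G)\times V(D)$ in which the edge from $(i,x)$ to $(j,y)$ is red if
\begin{itemize}
\item $i=j$ and $x\leq y$, or
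\item $ij\in E(G)$ and $(x,y)\notin E(D)$,
\end{itemize}
and is blue otherwise. In particular, all loops are red.
\end{example}

In this section and the next, $N^+$ and $N^{++}$ always refer to $D$. For $U\subseteq V(K(G))$ we write
\[
U_i=\{x:(i,x)\in U\}\quad\text{and}\quad J(U)=\{i\in V(G):U_i\neq\emptyset\}.
\]
Let $\gamma(U)$ be the least size of a set $S\subseteq U$ such that every vertex of $U$ receives a red edge from some vertex of $S$. Such a set has no common blue out-neighbor in $U$. Hence, if $\gamma(U)\leq d$ for all $U$, then $K(G)$ has no blue $d$-dominating subgraph. As usual, $\alpha(G)$ denotes the independence number of $G$.

\begin{lemma}\label{blue1}
Every $U\subseteq V(K(G))$ satisfies $\gamma(U)\leq 2\alpha(G[J(U)])$.
\end{lemma}

\begin{proof}
We use induction on $|J(U)|$, the case $U=\emptyset$ being trivial. For $i\in J(U)$ let $x_i=\min U_i$, and put
\[
Y=\bigcup_{i\in J(U)}U_i,\qquad W=Y\cap\bigcup_{i\in J(U)}N^+(x_i).
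\]
Choose $w\in Y$ with no out-neighbor in $W$. This is possible by Lemma \ref{aux}(b) if $W\neq\emptyset$, and is trivial otherwise. Choose $j$ with $w\in U_j$.

The vertices $x_j$ and $w$ have no common out-neighbor in $Y$. So whenever $(k,y)\in U$ and $jk\in E(G)$, at least one of $(j,x_j)$ and $(j,w)$ sends a red edge to $(k,y)$. Also, $(j,x_j)$ sends a red edge to every $(j,y)\in U$. Let $U'$ consist of those $(k,y)\in U$ for which $k$ is neither equal nor adjacent to $j$. Then $\gamma(U)\leq 2+\gamma(U')$ and $\alpha(G[J(U')])\leq\alpha(G[J(U)])-1$, so we are done by induction.
\end{proof}

We turn to the red subgraphs. A \emph{blocker} of $J\subseteq V(G)$ is a set $Q\subseteq J$ such that no vertex of $J\setminus Q$ is adjacent in $G$ to every vertex of $Q$.

\begin{lemma}\label{redlemma}
Let $d\geq 3$, and let $b\geq 1$ be a real number. Suppose that every $J\subseteq V(G)$ with $|J|>b$ has a blocker of size at most $d-2$. Then at least $n/b$ red $d$-dominating subgraphs are needed to cover $K(G)$.
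\end{lemma}

\begin{proof}
Suppose that there is such a cover with fewer than $n/b$ members, and let $\mathcal U$ be the family of their vertex sets. The set
\[
M=\{\max U_k: U\in\mathcal U,\ k\in J(U)\}\subseteq V(D)
\]
has at most $n^2$ elements, so by Lemma \ref{aux}(a) it has a common in-neighbor $y$ in $D$. Some $U\in\mathcal U$ contains more than $b$ of the $n$ vertices $(i,y)$, $i\in V(G)$. Therefore $J(U)$ has a blocker $Q$ with $|Q|\leq d-2$, and $U$ contains two vertices $(i,y)$ and $(j,y)$ with $i\neq j$. The set
\[
S=\{(q,\max U_q):q\in Q\}\cup\{(i,y),(j,y)\}\subseteq U
\]
has at most $d$ elements, so it has a common red out-neighbor $(k,x)\in U$.

If $k\notin Q$, then $k$ is adjacent in $G$ to every vertex of $Q$, contrary to the choice of $Q$. So $k\in Q$. Since the edge from $(k,\max U_k)$ to $(k,x)$ is red, we have $x=\max U_k\in M$, and hence $(y,x)\in E(D)$. But one of $i,j$ is different from $k$, say $i$, and then the edge from $(i,y)$ to $(k,x)$ is blue. This is a contradiction.
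\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ramsey}}]
Let $n=R(\lfloor d/2\rfloor+1,d-1)-1$, and let $G$ be a graph on $n$ vertices with $\alpha(G)\leq d/2$ and no clique of size $d-1$. By Lemma \ref{blue1}, $K(G)$ has no blue $d$-dominating subgraph. A maximal clique of $G[J]$ is a blocker of $J$, so Lemma \ref{redlemma} applies with $b=1$. Lemma \ref{double} now gives $f(d)\geq 2n$.
\end{proof}

\section{Random graphs, proof of Theorem \ref{main}}

The factor 2 in Lemma \ref{blue1} can essentially be removed when the sparse induced subgraphs of $G$ are not much larger than its independent sets.

\begin{lemma}\label{blue2}
Let $r$ be a positive integer, and suppose that every $A\subseteq V(G)$ spanning at most $2r|A|$ edges has size at most $a$. Then $\gamma(U)\leq (1+2/r)a$ for every $U\subseteq V(K(G))$.
\end{lemma}

\begin{proof}
Let $h=|J(U)|$. We first rename the elements of $J(U)$ as $1,\dots,h$, and choose $z_i\in U_i$ for $i\in[h]$, so that
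\begin{equation}\label{once}
\text{for all $k\in[h]$ and $y\in U_k$, at most one $i<k$ satisfies $y\in N^{++}(z_i)$.}
\end{equation}
At step $i$, let $Y$ be the union of the sets $U_j$ over those $j\in J(U)$ that have not yet been renamed, and let $W=Y\cap N^{++}(\{z_1,\dots,z_{i-1}\})$. Choose $z_i\in Y$ with $N^{++}(z_i)\cap W=\emptyset$, using Lemma \ref{aux}(b) if $W\neq\emptyset$. Then give the name $i$ to some element $j$, not yet renamed, with $z_i\in U_j$. If $i'<i<k$ and $y\in U_k\cap N^{++}(z_{i'})$, then $y$ belongs to $W$ at step $i$, and so $y\notin N^{++}(z_i)$. This proves \eqref{once}.

Next we go through $j=1,\dots,h$ in order, maintaining a set $P$ and a collection of \emph{groups}. Both are empty at the start.
\begin{enumerate}
\item If $j$ has neighbors in $G$ in two different groups, then we \emph{skip} $j$.
\item Otherwise, if $j$ has at least $r$ neighbors in $P$, then we remove $r$ of them from $P$ and make them a new group. We call $j$ the \emph{center} of this group; it is not a member of the group.
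\item Otherwise we add $j$ to $P$.
\end{enumerate}
Let $A$ be the set of vertices that are added to $P$ at some time. When $j$ is added, it has at most $r-1$ neighbors in $P$ and at most $r$ neighbors in the existing groups. So $A$ spans at most $2r|A|$ edges, and hence $|A|\leq a$. The groups are disjoint $r$-element subsets of $A$, so there are at most $a/r$ of them. Their centers are distinct and lie outside $A$.

If $i$ belongs to a group with center $j$, define
\[
w_i=\begin{cases}\min\big(U_i\cap N^+(z_j)\big)&\text{if } U_i\cap N^+(z_j)\neq\emptyset,\\ z_i&\text{otherwise.}\end{cases}
\]
In both cases
\begin{equation}\label{reach}
N^+(w_i)\subseteq N^{++}(z_i)\cup N^{++}(z_j).
\end{equation}
Let $S\subseteq U$ consist of
\begin{itemize}
\item $(i,\min U_i)$ for each $i$ that is still in $P$ at the end,
\item $(i,w_i)$ for each $i$ that belongs to a group, and
\item $(j,\min U_j)$ and $(j,z_j)$ for each center $j$.
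\end{itemize}
Then $|S|\leq a+2a/r$. We check that every $(k,y)\in U$ receives a red edge from $S$.

If $k$ is a center or is still in $P$ at the end, then $(k,\min U_k)$ sends such an edge.

If $k$ belongs to a group with center $j$, then $jk\in E(G)$. Either $y\notin N^+(z_j)$ and the edge from $(j,z_j)$ is red, or $w_k\leq y$ and the edge from $(k,w_k)$ is red.

Finally, suppose that $k$ was skipped. At that time $k$ had neighbors $i$ and $i'$ in two different groups, with centers $j$ and $j'$ say. The indices $i,j,i',j'$ are distinct and smaller than $k$. By \eqref{once} and \eqref{reach}, $y$ does not belong to both $N^+(w_i)$ and $N^+(w_{i'})$. So the edge to $(k,y)$ from $(i,w_i)$ or from $(i',w_{i'})$ is red.
\end{proof}

For the rest of this section logarithms are to base $\varphi$. We use the random graph $G(n,p)$ with $p=1/\varphi$, so that $1-p=1/\varphi^2$. This choice balances the two parts of the next lemma. Part (a) is a routine variant of the counting argument of Erd\H{o}s \cite{E}.

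\begin{lemma}\label{random}
Fix $0<\varepsilon<1$ and a positive integer $r$, and let $L=\log n$. With probability tending to 1 as $n\to\infty$, the graph $G=G(n,p)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $A\subseteq V(G)$ spanning at most $2r|A|$ edges has size at most $(1+\varepsilon)L$.
\item Every $J\subseteq V(G)$ with $|J|>L^2$ has a blocker of size at most $(1+\varepsilon)L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s>(1+\varepsilon)L$, so that $n\leq\varphi^{s/(1+\varepsilon)}$. For large $n$, the expected number of $s$-sets spanning at most $2rs$ edges is at most
\[
n^s\binom{\binom s2}{2rs}(1-p)^{\binom s2-2rs}
\leq\Big(s^{4r}\,\varphi^{\,4r+1-\varepsilon s/(1+\varepsilon)}\Big)^s\leq 2^{-s}.
\]
The sum of these bounds over all such $s$ tends to 0.

(b) Put $\eta=\varepsilon/5$. For $v\in J$ let $\theta_J(v)$ be the number of neighbors of $v$ in $J$, divided by $|J|$. For $p<\sigma<1$ let
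\[
I(\sigma)=\sigma\log\frac{\sigma}{p}+(1-\sigma)\log\frac{1-\sigma}{1-p}.
\]
Then $I(\sigma)>0$, and $I(\sigma)\to1$ as $\sigma\to1$. By the Chernoff bound, a binomial random variable with parameters $N$ and $p$ is at least $\sigma N$ with probability at most $\varphi^{-I(\sigma)N}$.

\begin{claim}\label{heavy}
Fix $p<\sigma<\theta<1$. With probability tending to 1, every $J$ with $|J|>L^2$ contains at most $(L-\log|J|+\eta L)/I(\sigma)$ vertices $v$ with $\theta_J(v)\geq\theta$.
\end{claim}

\begin{proof}
Fix $m$ with $L^2<m\leq n$, and let $h=\lceil (L-\log m+\eta L)/I(\sigma)\rceil$. Note that $h=O(L)=o(m)$. If a set $J$ of size $m$ violates the claim, then it contains a set $M$ of $h$ vertices, each having at least $\theta m-h\geq\sigma(m-h)$ neighbors in $J\setminus M$ (for large $n$). So at least $\sigma h(m-h)$ of the $h(m-h)$ pairs between $M$ and $J\setminus M$ are edges. The probability that such sets $J$ and $M$ exist is at most
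\[
\Big(\frac{en}{m}\Big)^m n^h\,\varphi^{-I(\sigma)h(m-h)}
\leq\varphi^{\,m(\log e-\eta L)+O(L^2)}\leq\varphi^{-\eta Lm/2}.
\]
The sum of these bounds over $m>L^2$ tends to 0.
\end{proof}

We use Claim \ref{heavy} twice. First take $\theta_1=\varphi^{-1/(1+\eta)}$ and any $\sigma_1\in(p,\theta_1)$. Then take $\sigma_2\in(\theta_1,1)$ with $I(\sigma_2)\geq1/(1+\eta)$, and any $\theta_2\in(\sigma_2,1)$. Fix a graph $G$ for which both conclusions hold, and let $J$ be a set of size $m>L^2$. Then $O(L)$ vertices of $J$ have $\theta_J(v)\geq\theta_1$, and at most $(1+\eta)(L-\log m+\eta L)$ have $\theta_J(v)\geq\theta_2$.

Let $\ell=\lceil(1+\eta)\log m+\eta L\rceil$, and pick $\ell$ vertices of $J$ uniformly and independently. These vertices, together with all their common neighbors in $J$, form a blocker of $J$. Its expected size is at most
\[
\ell+\sum_{v\in J}\theta_J(v)^\ell
\leq\ell+m\theta_1^\ell+O(L)\,\theta_2^\ell+(1+\eta)(L-\log m+\eta L).
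\]
Here $m\theta_1^\ell\leq1$ and $L\theta_2^\ell\leq L\theta_2^{\eta L}=o(1)$. So the expected size is at most $(1+3\eta+\eta^2)L+O(1)$, uniformly in $J$. This is at most $(1+\varepsilon)L$ for large $n$.
\end{proof}

We can now deduce the main result.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix $0<\varepsilon<1$, let $r=\lceil2/\varepsilon\rceil$, and let $d$ be large. Put $n=\lfloor\varphi^{d/(1+\varepsilon)^2}\rfloor$ and $L=\log n\leq d/(1+\varepsilon)^2$. Let $G$ be a graph on $n$ vertices with both properties in Lemma \ref{random}.

By Lemma \ref{blue2} we have $\gamma(U)\leq(1+\varepsilon)^2L\leq d$ for all $U$, so $K(G)$ has no blue $d$-dominating subgraph. Since $(1+\varepsilon)L\leq d/(1+\varepsilon)\leq d-2$, Lemma \ref{redlemma} applies with $b=L^2\leq d^2$. By Lemma \ref{double},
\[
f(d)\geq\frac{2}{d^2}\Big\lfloor\varphi^{d/(1+\varepsilon)^2}\Big\rfloor.
\]
As $\varepsilon$ was arbitrary, the theorem follows.
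\end{proof}

\section{Covering digraphs, proof of Theorem \ref{upper}}

We follow the recursion of \cite[Section 2]{DG}. The change is that a short blue cycle takes the place of two vertices of the blue clique used there, which lets the recursion stop one step earlier.

Let $K$ be a 2-colored complete digraph, and let $V_{\red}$ be the set of vertices with a red loop. The \emph{star} of $v\in V_{\red}$ is formed by all red edges ending at $v$; it is a red $d$-dominating subgraph containing $v$. Two distinct vertices are \emph{linked} if both edges between them are blue.

\begin{lemma}\label{cycle}
Let $Q\subseteq V_{\red}$ be a set of $d-1$ pairwise linked vertices. Let $C\subseteq V_{\red}\setminus Q$ be the vertex set of a blue directed cycle of length at most $d$, and suppose that every vertex of $C$ is linked to every vertex of $Q$. Then $K$ is covered by at most $2d$ monochromatic $d$-dominating subgraphs.
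\end{lemma}

\begin{proof}
Let $X=Q\cup C$, so that $|X|\leq2d-1$. Let $V'$ consist of $X$ and the vertices that send only blue edges to $X$. The stars of the vertices in $X$ cover $V(K)\setminus V'$, so it suffices to show that the blue subgraph on $V'$ is $d$-dominating.

Let $S\subseteq V'$ with $1\leq|S|\leq d$. Any vertex of $Q\setminus S$ is a common blue out-neighbor of $S$. If there is no such vertex, then $S\subseteq Q\cup\{v\}$ for some $v\in V'\setminus Q$. In this case $v$ has a blue out-neighbor in $C$, and that vertex is a common blue out-neighbor of $S$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{upper}}]
Let $g(j)=d^j+\sum_{i=1}^j d^i$, so that $g(0)=1$ and $g(j)=d+d\,g(j-1)$. We must cover $K$ with at most $2g(d-1)$ subgraphs. As $2d\leq2g(d-1)$, we may assume that Lemma \ref{cycle} does not apply, either as stated or with the colors exchanged. By symmetry it is then enough to cover $V_{\red}$ with $g(d-1)$ subgraphs.

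We prove the following for $j=0,\dots,d-1$ by induction. If $Q\subseteq V_{\red}$ consists of $d-1-j$ pairwise linked vertices, and every vertex of $U\subseteq V_{\red}\setminus Q$ is linked to all of $Q$, then $U$ is covered by at most $g(j)$ red $d$-dominating subgraphs. The case $j=d-1$, $U=V_{\red}$ is what we need.

We may assume that $U\neq\emptyset$ and that the red subgraph on $U$ is not $d$-dominating. So there is $S\subseteq U$ with $1\leq|S|\leq d$ such that every vertex of $U$ receives a blue edge from some vertex of $S$. In particular every vertex of $S$ does, and so $S$ contains a blue directed cycle. If $j=0$, then Lemma \ref{cycle} applies, contrary to our assumption.

Now let $j\geq1$. Each vertex of $U$ lies in the star of some $u\in S$ or is linked to some $u\in S$. For each $u\in S$, the induction hypothesis for $Q\cup\{u\}$ covers the vertices of $U$ linked to $u$ with at most $g(j-1)$ subgraphs. Hence $d+d\,g(j-1)=g(j)$ subgraphs suffice.
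\end{proof}

\section{Paradoxical tournaments}\label{para}

It remains to prove Corollary \ref{small}, for which we need a coloring with $d=3$. Tournaments have no loops, and $T^*$ denotes the tournament $T$ with a loop added at each vertex. A 2-dominating tournament is \emph{critical} if none of its proper subtournaments is 2-dominating. We use the following case of \cite[Lemma 3.5]{DG}.

\begin{lemma}[DeBiasio and Gy\'arf\'as \cite{DG}]\label{crit}
If $T$ is a critical 2-dominating tournament, then at least three 3-dominating subgraphs are needed to cover $T^*$.
\end{lemma}

A set $S$ of vertices of a tournament is \emph{out-dominating} if every vertex outside $S$ has an in-neighbor in $S$. In the next example we find a common out-neighbor of a set in a layer that the set misses. The same device is used to build poset tournaments of large domination number; see \cite{CKLST} and \cite[Section 4.1]{CW}.

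\begin{example}\label{tourn}
There is a critical 2-dominating tournament in which every subtournament has an out-dominating set of size at most 2.
\end{example}

\begin{proof}
We build layers $L_1,L_2,L_3$ in turn. For each set $S\subseteq\bigcup_{i<j}L_i$ with $|S|\leq2$, including $S=\emptyset$, put five new vertices in $L_j$. They receive edges from $S$ and send edges to all other vertices of $\bigcup_{i<j}L_i$. Orient each layer transitively.

Let $X$ be a set of at most two vertices, and choose a layer $L_j$ disjoint from $X$. Consider the five vertices of $L_j$ created for $S=X\cap\bigcup_{i<j}L_i$. Each vertex of $X\setminus S$ lies in a later layer, so it has at most two in-neighbors in $L_j$. Thus one of the five vertices is a common out-neighbor of $X$, and the tournament is 2-dominating.

Given a nonempty subtournament, let $x$ be its source within the last layer that it meets. Then $x$ has at most two in-neighbors in the subtournament, and if it has two, one of them sends an edge to the other. This gives an out-dominating set of size at most 2. A minimal 2-dominating subtournament now has the required properties.
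\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{small}}]
For $d\geq4$, the join of $C_5$ and $K_{d-4}$ has $d+1$ vertices, independence number 2 and clique number $d-2$. So $R(\lfloor d/2\rfloor+1,d-1)\geq d+2$, and Theorem \ref{ramsey} applies.

For $d=3$, let $T$ be the tournament of Example \ref{tourn} and let $z$ be a new vertex. In the complete digraph on $V(T)\cup\{z\}$, color the edges of $T$ and all loops red, and color all other edges blue. Every nonempty vertex set $U$ contains a set of at most three vertices from which each vertex of $U$ receives a red edge. So there is no blue 3-dominating subgraph. A red 3-dominating subgraph containing $z$ has no other vertex. By Lemma \ref{crit}, a cover therefore needs at least four red 3-dominating subgraphs, and Lemma \ref{double} gives $f(3)\geq8$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AHLNVW} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu, Large supports are required for well-supported Nash equilibria, arXiv:1504.03602.

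\bibitem{CW} G. Chen and S. Wang, Coloring, complete pairs, and domination in tournaments, arXiv:2612.23355.

\bibitem{CKLST} M. Chudnovsky, R. Kim, C.-H. Liu, P. Seymour and S. Thomass\'e, Domination in tournaments, \emph{J. Combin. Theory Ser. B} \textbf{130} (2018), 98--113.

\bibitem{CDM} J. Corsten, L. DeBiasio and P. McKenney, Density of monochromatic infinite subgraphs II, arXiv:2007.14277. (Statement numbers are as cited in \cite{DG}.)

\bibitem{DG} L. DeBiasio and A. Gy\'arf\'as, Covering 2-colored complete digraphs by monochromatic $d$-dominating digraphs, \emph{J. Graph Theory} \textbf{100} (2022), 721--726. (Statement numbers follow arXiv:2102.12794.)

\bibitem{E} P. Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 292--294.

\bibitem{GM} T. Gogacz and J. Marcinkowski, Converging to the chase -- a tool for finite controllability, in \emph{Proceedings of the 28th ACM/IEEE Symposium on Logic in Computer Science}, 2013.

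\bibitem{Rad} S. Radziszowski, Small Ramsey numbers, \emph{Electron. J. Combin.}, Dynamic Survey DS1.

\end{thebibliography}

\end{document}
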